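\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\sI}{\Sigma_I}
\newcommand{\sO}{\Sigma_O}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\title{A Pumping Proof for Existential Round Simulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Round simulation compares two letter-to-letter transducers up to reordering of
the inputs and of the outputs inside consecutive blocks of length $k$. Abu
Nassar and Almagor proved that if a suitable $k$ exists, then one exists below
a computable bound, so that its existence is decidable. Their proof relies on
Parikh's theorem and on the decidability of Presburger arithmetic.

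We prove their theorem by a short pumping argument, whose only tools are the
pigeonhole principle and Euler's theorem on directed graphs. The argument gives
an explicit number $K$, depending only on the size of the instance, such that
simulation holds for some round length if and only if it holds for $K$. As a
by-product, the problem is in \textsf{EXPSPACE}.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A reactive system with finite memory can be described by a \emph{transducer},
which answers each input letter with an output letter. Two such systems may do
the same job in a different order. For instance, two schedulers may serve the
same requests in every cycle while visiting the processes differently. To
capture this, Abu Nassar and Almagor~\cite{AA22,AA23} introduced \emph{round
simulation}. Words are cut into blocks of length $k$, called rounds, and the
order inside a round is disregarded. Thus $aab\,bab$ and $baa\,abb$ are
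identified when $k=3$, though not when $k=2$. A transducer $\cT_2$ simulates
$\cT_1$ if it can reproduce every input-output behaviour of $\cT_1$ up to this
identification.

For a given $k$, simulation can be checked by a subset construction. The harder
problem is \emph{existential round simulation}, which asks whether any $k$
works. The main theorem of~\cite{AA23}, Theorem~5.1 there, solves it by showing
that the least suitable $k$ has a computable upper bound.

In this work we give an elementary proof of that theorem. We exhibit a number
$K$ such that, for all $k\ge K$, simulation with rounds of length $k+K$ implies
simulation with rounds of length $k$. To prove this we pump up each round of
$\cT_1$, let $\cT_2$ respond, and pump the response back down. The theorem
follows at once: simulation for any round length $k$ gives simulation for $kK$
by merging rounds, and from there we descend to $K$.

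\subsection*{Related Work}
The closest work, and the only earlier proof we know of, is that of Abu Nassar
and Almagor. They build automata whose letters are entire rounds, and pass to a
product in which each round has a single Boolean transition matrix for both
transducers. Simulation then depends only on the set of matrices that occur at
length $k$. Using Parikh's theorem, they define the lengths realizing each such
set in Presburger arithmetic, and obtain the bound from a decision procedure for
that logic. Their analysis, which they do not try to optimize, gives a
\textsf{5-EXP} algorithm. Quantitative results on Parikh images and semilinear
sets, such as~\cite{KT10,CH16}, might be used to sharpen it. Our proof needs
neither the matrices nor any theory of semilinear sets. From~\cite{AA23} we take
the definitions and the routine material of Sections~\ref{sec:rounds}
and~\ref{sec:fixed}, which we prove again.

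Both of our tools are classical. Describing paths by their edge counts, through
Euler's theorem, is the standard way to encode the Parikh image of an
automaton; see~\cite{SSMH04,VSS05}. The pigeonhole principle enters as
Dirichlet's approximation theorem. Using that theorem to replace a large vector
by a small one that satisfies the same small linear relations is an idea of
Frank and Tardos~\cite{FT87}. Our contribution is the two-step pumping argument
built from these tools.

\subsection*{Paper Organization}
Section~\ref{sec:prelim} fixes notation and states the two tools.
Section~\ref{sec:rounds} defines round simulation and restates it in terms of
paths. Section~\ref{sec:fixed} treats a given round length, and is needed only
for the algorithmic corollary. Section~\ref{sec:exist} contains the main
theorem, with an overview in Section~\ref{sec:overview} and the proof in
Section~\ref{sec:proof}. Section~\ref{sec:conclusion} lists open questions.

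\section{Preliminaries}
\label{sec:prelim}

\subsubsection*{Transducers}
Fix finite nonempty alphabets $\sI$ and $\sO$, made disjoint by renaming. A
\emph{transducer} $\cT$ consists of a finite set $Q$ of states, an initial state
$q_0$, a transition function $\delta:Q\times\sI\to Q$ and a labelling
$\ell:Q\to\sO$. On input $w=\sigma_1\cdots\sigma_n$ it visits the states
$q_i=\delta(q_{i-1},\sigma_i)$ and outputs $\cT(w)=\ell(q_1)\cdots\ell(q_n)$.

\subsubsection*{Words and rounds}
Let $k>0$. A word whose length is divisible by $k$ splits into consecutive
factors of length $k$, its \emph{rounds}. For two such words of equal length, we
write $w\asymp_k w'$ if each round of $w'$ is a permutation of the corresponding
round of $w$.

\subsubsection*{Graphs and paths}
Graphs are finite and directed, and may have loops and parallel edges. Paths may
repeat vertices and edges. In a graph with edge set $E$, the \emph{count vector}
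of a path is the vector in $\mathbb{N}^E$ that records how often each edge is
used. For $\vec v\in\mathbb{R}^E$ we put $\|\vec v\|=\sum_e|\vec v(e)|$, and
define the \emph{balance} of $\vec v$ at a vertex $s$ by
\[
  \partial_s(\vec v)=\sum_{e\text{ leaves }s}\vec v(e)
                    -\sum_{e\text{ enters }s}\vec v(e).
\]
This is a linear form with $|\partial_s(\vec v)|\le\|\vec v\|$. If $\vec x$ is
the count vector of a path from $p$ to $q$, then $\partial_s(\vec x)=[s=p]-[s=q]$,
where a bracket is $1$ if its condition holds and $0$ otherwise.

\emph{Euler's theorem} is the converse (see~\cite[Chapter~1]{BG09}). Let $p,q$
be vertices of a graph that is connected when directions are ignored. If the
out-degree minus the in-degree of every vertex $s$ is $[s=p]-[s=q]$, then some
path from $p$ to $q$ uses each edge exactly once.

\subsubsection*{Simultaneous approximation}
We use Dirichlet's theorem in the following form.

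\begin{lem}[Dirichlet]
\label{lem:dirichlet}
Let $m,N$ be positive integers, let $|E|\le m$, and let
$\vec v\in\mathbb{R}^E$. There are an integer $1\le a\le(mN)^m$ and a vector
$\vec y\in\mathbb{Z}^E$ with $\|\vec y-a\vec v\|<1/N$.
\end{lem}
\begin{proof}
Cut $[0,1)^E$ into at most $(mN)^m$ half-open cubes of side $1/(mN)$. Among the
vectors $j\vec v$ with $j=0,\ldots,(mN)^m$, two have their fractional parts in
the same cube, say those with $j<j'$. Take $a=j'-j$ and
$\vec y=\lfloor j'\vec v\rfloor-\lfloor j\vec v\rfloor$.
\end{proof}

\section{Round Simulation}
\label{sec:rounds}

Fix transducers $\cT_1,\cT_2$ and a regular language $\Lambda\subseteq\sI^*$,
given by a nondeterministic finite automaton (NFA). Following~\cite{AA23}, we
write $\cT_1\prec_{k,\Lambda}\cT_2$ if for every $w\in\Lambda$ of length
divisible by $k$ there is $w'\in\sI^*$ with $w\asymp_k w'$ and
$\cT_1(w)\asymp_k\cT_2(w')$.

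A permutation inside rounds of length $k$ is also one inside rounds of length
$jk$. This gives the following fact, already noted in~\cite{AA23}.

\begin{obs}
\label{obs:merge}
If $\cT_1\prec_{k,\Lambda}\cT_2$, then $\cT_1\prec_{jk,\Lambda}\cT_2$ for every
integer $j\ge1$.
\end{obs}

We view the instance as two graphs in which every edge carries one input letter
and one output letter. The graph $G_2$ is the transition graph of $\cT_2$. For
each state $q$ and each $\sigma\in\sI$ it has an edge from $q$ to
$q'=\delta(q,\sigma)$, carrying $\sigma$ and $\ell(q')$. A \emph{run} of $G_2$
is a path from the initial state. The graph $G_1$ is the transition graph of
$\cT_1$ multiplied by the NFA. For each edge $q\to q'$ of the former with input
$\sigma$, and each $\sigma$-transition $s\to s'$ of the latter, it has an edge
$(q,s)\to(q',s')$ carrying the same two letters as $q\to q'$. A vertex of $G_1$
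is initial if both components are, and accepting if its second component is. An
\emph{accepting run} of $G_1$ is a path from an initial vertex to an accepting
one.

For a real vector $\vec v$ indexed by the edges of either graph, define
$h(\vec v)\in\mathbb{R}^{\sI\cup\sO}$ by
\[
  h(\vec v)(\sigma)=\sum_{e\text{ carries }\sigma}\vec v(e).
\]
The map $h$ is linear, and each entry of $h(\vec v)$ has absolute value at most
$\|\vec v\|$. If $\vec x$ is the count vector of a path, then $h(\vec x)$ counts
the letters along that path, and we call it the path's \emph{Parikh vector}. Two
paths \emph{match} if their Parikh vectors are equal. Matching paths have the
same length.

The accepting runs of $G_1$ spell exactly the pairs $(w,\cT_1(w))$ with
$w\in\Lambda$, and the runs of $G_2$ spell exactly the pairs $(w',\cT_2(w'))$.
So the definition of simulation reads as follows.

\begin{obs}
\label{obs:paths}
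We have $\cT_1\prec_{k,\Lambda}\cT_2$ if and only if for every accepting run
$\rho_1\cdots\rho_R$ of $G_1$, with each $\rho_i$ of length $k$, there is a run
$\pi_1\cdots\pi_R$ of $G_2$ in which each $\pi_i$ matches $\rho_i$.
\end{obs}

\section{Deciding Fixed Round Simulation}
\label{sec:fixed}

The next lemma is the algorithm of~\cite[Section~4]{AA23}, with rounds stored as
Parikh vectors so that $k$ may be written in binary.

\begin{lem}
\label{lem:fixed}
Given $\cT_1,\cT_2,\Lambda$, and $k$ in binary, one can decide in polynomial
space whether $\cT_1\prec_{k,\Lambda}\cT_2$.
\end{lem}
\begin{proof}
One can test in polynomial space whether two vertices are joined by a path with
a given Parikh vector: guess the path edge by edge, count its letters in binary,
and remove the nondeterminism by Savitch's theorem~\cite{Sav70}.

We search for a violation of Observation~\ref{obs:paths}, storing a vertex $p$
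of $G_1$ and a set $S$ of vertices of $G_2$. At first, $p$ is a guessed initial
vertex and $S$ contains only the initial state. In each step we guess a vertex
$p'$ and a vector $\vec c\in\{0,\ldots,k\}^{\sI\cup\sO}$ whose input entries sum
to $k$, and check that some path from $p$ to $p'$ has Parikh vector $\vec c$. We
then replace $p$ by $p'$, and $S$ by the set of vertices reachable from $S$
along paths with Parikh vector $\vec c$. Simulation fails exactly when we can
reach an accepting $p$ with $S=\emptyset$. A second use of Savitch's theorem
finishes the proof.
\end{proof}

\section{Deciding Existential Round Simulation}
\label{sec:exist}

\subsection{Intuitive Overview}
\label{sec:overview}

We want to deduce simulation for short rounds from simulation for longer ones.
Given a round of $G_1$, we lengthen it by inserting cycles and take a matching
round of $G_2$. We then try to delete from the latter a collection of cycles
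with exactly the letters that we inserted. An arbitrary choice of cycles in
$G_1$ will not do.

\begin{exa}
Let there be a single output letter, and let $G_1$ be one vertex with loops on
the inputs $\alpha$ and $\beta$. Suppose that the paths of $G_2$ from a vertex
$s$ to itself read exactly the words in $(\alpha+\alpha\beta)^*$. A round with
one more $\beta$ than $\alpha$ matches none of these paths. If we insert an
$\alpha$, it does match one, and that path cannot be shortened as required.
Inserting $\alpha\beta$ causes no such problem.
\end{exa}

The remedy is to insert a miniature copy of the round itself. We scale its count
vector down until it is very close to a small integer vector, which Dirichlet's
theorem allows. We then do the same for the response of $G_2$. Each miniature is
nearly balanced at every vertex, and their letter counts are nearly
proportional, with an integer ratio. All these quantities are integers, so the
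near-equalities are equalities. Euler's theorem then turns the adjusted count
vectors back into paths. This yields our main result.

\begin{thm}
\label{thm:main}
Let $m\ge1$ bound the number of edges in each of $G_1$ and $G_2$, and put
\[
  K=\bigl((2m)^{m(m+2)}\bigr)!\,.
\]
If $\cT_1\prec_{k,\Lambda}\cT_2$ for some $k>0$, then
$\cT_1\prec_{K,\Lambda}\cT_2$.
\end{thm}

In particular, $K$ is a computable bound on the least suitable round length,
which is the assertion of~\cite[Theorem~5.1]{AA23}. We can take $m$ polynomial
in the size of the instance. Then $K$ has exponentially many bits, and one call
to Lemma~\ref{lem:fixed} gives the following.

\begin{cor}
\label{cor:main}
Existential round simulation is decidable, and is in \textup{\textsf{EXPSPACE}}.
\end{cor}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\subsubsection*{Pumping a path}
We first show that a miniature of a path can be added to the path or subtracted
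from it.

\begin{lem}
\label{lem:pump}
Let $\vec x$ be the count vector of a nonempty path from $p$ to $q$. Let
$0<\theta\le1/2$, and let $\vec y$ be an integer vector with
$\|\vec y-\theta\vec x\|<1/2$. Then for every integer $j\ge-1/(2\theta)$, the
vector $\vec x+j\vec y$ is the count vector of a path from $p$ to $q$.
\end{lem}
\begin{proof}
At every vertex $s$ we have
$|\partial_s(\vec y)|\le\theta|\partial_s(\vec x)|+\|\vec y-\theta\vec x\|<1$.
As $\partial_s(\vec y)$ is an integer, it is $0$. So $\vec x+j\vec y$ has the
same balances as $\vec x$.

Now consider an edge $e$ with $\vec y(e)\ne0$. Since $\vec y(e)>-1/2$, we have
$\vec y(e)\ge1$, and so $\theta\vec x(e)>\vec y(e)-1/2\ge\vec y(e)/2$. Thus
$\vec x(e)>\vec y(e)/(2\theta)$, which makes both $\vec x(e)$ and
$\vec x(e)+j\vec y(e)$ positive. Hence $\vec x+j\vec y$ is nonnegative, and is
positive on exactly the same edges as $\vec x$.

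Take the vertices of the given path, with $\vec x(e)+j\vec y(e)$ copies of each
edge $e$. This graph is connected when directions are ignored, and Euler's
theorem gives the required path.
\end{proof}

\subsubsection*{Stretching a round}
Put $B=(2m)^m$ and $A=(2mB)^m$, so that $K=(AB)!$. For all integers
$1\le a\le A$ and $1\le b\le B$, the product $ab$ divides $K$. Also
$2a\le AB\le K$.

\begin{lem}
\label{lem:stretch}
For every path $\rho$ of $G_1$ of length $k\ge K$ there is a path $\rho^+$ of
length $k+K$, with the same endpoints, that has the following property. If a
path $\pi^+$ of $G_2$ matches $\rho^+$, then some path $\pi$ with the same
endpoints as $\pi^+$ matches $\rho$.
\end{lem}
\begin{proof}
Let $\vec x$ be the count vector of $\rho$. Lemma~\ref{lem:dirichlet}, applied
to $\vec x/k$ with $N=2B$, gives $1\le a\le A$ and an integer vector $\vec y$
with
\[
  \Bigl\|\vec y-\frac ak\,\vec x\Bigr\|<\frac1{2B}.
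\]
By Lemma~\ref{lem:pump} with $\theta=a/k\le1/2$, the vector
\[
  \vec x^+=\vec x+\frac Ka\,\vec y
\]
is the count vector of a path $\rho^+$ with the same endpoints as $\rho$. The
sum of the entries of $\vec y$ is an integer within $1/2$ of $a$, so it equals
$a$. Hence $\rho^+$ has length $k+K$. Moreover, $\vec y$ is also a miniature of
$\vec x^+$: substituting for $\vec x^+$, we get
\begin{equation}
\label{eq:first}
  \Bigl\|\vec y-\frac a{k+K}\,\vec x^+\Bigr\|
  =\frac k{k+K}\Bigl\|\vec y-\frac ak\,\vec x\Bigr\|<\frac1{2B}.
\end{equation}

Now let $\pi^+$ match $\rho^+$, and let $\vec z^+$ be its count vector, so that
$h(\vec z^+)=h(\vec x^+)$. Lemma~\ref{lem:dirichlet}, applied to
$a\vec z^+/(k+K)$ with $N=2$, gives $1\le b\le B$ and an integer vector $\vec u$
with
\begin{equation}
\label{eq:second}
  \Bigl\|\vec u-\frac{ab}{k+K}\,\vec z^+\Bigr\|<\frac12.
\end{equation}
Since $h(\vec z^+)=h(\vec x^+)$, we can write
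\[
  h(\vec u)-b\,h(\vec y)
  =h\Bigl(\vec u-\frac{ab}{k+K}\,\vec z^+\Bigr)
   -b\,h\Bigl(\vec y-\frac a{k+K}\,\vec x^+\Bigr).
\]
The entries on the left are integers. By~\eqref{eq:first}
and~\eqref{eq:second}, those on the right have absolute value less than
$1/2+b/(2B)\le1$. Therefore $h(\vec u)=b\,h(\vec y)$.

Finally, apply Lemma~\ref{lem:pump} to $\vec z^+$ and $\vec u$, with
$\theta=ab/(k+K)$ and the integer $j=-K/(ab)$. As $ab\le K\le k$, we have
$\theta\le1/2$ and $j\ge-1/(2\theta)$. We obtain a path $\pi$ with the same
endpoints as $\pi^+$ and with count vector $\vec z^+-\frac K{ab}\vec u$. Its
Parikh vector is
\[
  h(\vec z^+)-\frac K{ab}\,h(\vec u)=h(\vec x^+)-\frac Ka\,h(\vec y)=h(\vec x),
\]
so $\pi$ matches $\rho$.
\end{proof}

\subsubsection*{Descending to $K$}
We claim that for every $k\ge K$,
\begin{equation}
\label{eq:descent}
  \cT_1\prec_{k+K,\Lambda}\cT_2\quad\text{implies}\quad
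  \cT_1\prec_{k,\Lambda}\cT_2.
\end{equation}
We use Observation~\ref{obs:paths}. Let $\rho_1\cdots\rho_R$ be an accepting run
of $G_1$ with each $\rho_i$ of length $k$. Lemma~\ref{lem:stretch} preserves
endpoints, so $\rho_1^+\cdots\rho_R^+$ is an accepting run with rounds of length
$k+K$. By assumption, $G_2$ has a run $\pi_1^+\cdots\pi_R^+$ in which each
$\pi_i^+$ matches $\rho_i^+$. The same lemma replaces each $\pi_i^+$ by a path
$\pi_i$ that has the same endpoints and matches $\rho_i$. Then
$\pi_1\cdots\pi_R$ is a run of $G_2$, which proves~\eqref{eq:descent}.

Now suppose that $\cT_1\prec_{k,\Lambda}\cT_2$ for some $k>0$. By
Observation~\ref{obs:merge}, simulation holds with round length $kK$.
By~\eqref{eq:descent}, it then holds with round lengths $(k-1)K$, $(k-2)K$, and
so on down to $K$. This proves Theorem~\ref{thm:main}.\qed

\section{Conclusion and Open Questions}
\label{sec:conclusion}

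We have shown by pumping that existential round simulation can be decided by
testing a single explicit round length. The proof uses nothing about $G_1$ and
$G_2$ beyond their being labelled graphs with at most $m$ edges.

Two gaps remain. The problem lies between the \textsf{PSPACE} lower bound
of~\cite{AA23} and the upper bound of Corollary~\ref{cor:main}. Also, our $K$ is
doubly exponential, whereas the example in~\cite{AA23} forces only an
exponential round length. Finally, \cite{AA23} leaves open the existential
problem for \emph{uniform} simulation, in which all rounds must be reordered by
the same permutation. Our argument does not address it, since Euler's theorem
gives no control over the order of letters in a round.

\begin{thebibliography}{SSMH04}

\bibitem[AA22]{AA22}
A.~Abu Nassar and S.~Almagor.
Simulation by rounds of letter-to-letter transducers.
In \emph{CSL 2022}, LIPIcs 216, pages 3:1--3:17, 2022.

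\bibitem[AA23]{AA23}
A.~Abu Nassar and S.~Almagor.
Simulation by rounds of letter-to-letter transducers.
\emph{Logical Methods in Computer Science}, 19(4):19:1--19:32, 2023.
arXiv:2105.01512.

\bibitem[BG09]{BG09}
J.~Bang-Jensen and G.~Gutin.
\emph{Digraphs: Theory, Algorithms and Applications}.
Springer, second edition, 2009.

\bibitem[CH16]{CH16}
D.~Chistikov and C.~Haase.
The taming of the semi-linear set.
In \emph{ICALP 2016}, LIPIcs 55, 2016.

\bibitem[FT87]{FT87}
A.~Frank and \'E.~Tardos.
An application of simultaneous Diophantine approximation in combinatorial
optimization.
\emph{Combinatorica}, 7(1):49--65, 1987.

\bibitem[KT10]{KT10}
E.~Kopczy\'nski and A.~W.~To.
Parikh images of grammars: complexity and applications.
In \emph{LICS 2010}, pages 80--89, 2010.

\bibitem[Sav70]{Sav70}
W.~J.~Savitch.
Relationships between nondeterministic and deterministic tape complexities.
\emph{Journal of Computer and System Sciences}, 4(2):177--192, 1970.

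\bibitem[SSMH04]{SSMH04}
H.~Seidl, T.~Schwentick, A.~Muscholl, and P.~Habermehl.
Counting in trees for free.
In \emph{ICALP 2004}, LNCS 3142, pages 1136--1149, 2004.

\bibitem[VSS05]{VSS05}
K.~N.~Verma, H.~Seidl, and T.~Schwentick.
On the complexity of equational Horn clauses.
In \emph{CADE-20}, LNCS 3632, pages 337--352, 2005.

\end{thebibliography}

\end{document}
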